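\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dpqn}{D^+_{p,q|n}}

\begin{document}

\title[A short proof of the classification of unitary modules]
{A short proof of the classification of\\[.1cm]
unitary highest-weight modules over $\mathfrak{u}(p,q|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gould, Pulemotov, Rasmussen and Zhang
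that lists the highest weights of the unitary simple modules over
$\mathfrak{u}(p,q|n)$. After a change of Borel subalgebra, every weight on the
list is a sum of elementary weights. Tensor products then reduce the problem to
one oscillator module and one family of induced modules, whose contravariant
form is given by a product formula. The proof uses no Howe duality, no Dirac
inequality and no earlier classification of unitary modules over a superalgebra
or a non-compact Lie algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Lie superalgebra $\mathfrak{u}(p,q|n)$ is a non-compact real form of
$\gl_{p+q|n}$. For $p=q=2$, its unitary highest-weight modules describe the
multiplets of four-dimensional superconformal field theories. A simple module
with a real highest weight always has a contravariant Hermitian form, and the
classification problem is to decide when this form is definite.

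The finite-dimensional version of the problem was solved by Gould and Zhang
\cite{GZ90}, and the version for ordinary Lie algebras by Enright, Howe and
Wallach \cite{EHW83} and by Jakobsen \cite{Jak83}. For $\mathfrak{su}(p,q|n)$,
Furutsu and Nishiyama \cite{FN91} dealt with integral weights, and Jakobsen
\cite{Jak94} studied general ones. G\"unaydin and Volin \cite{GV19} found
omissions in Jakobsen's list and obtained the complete answer, relative to a
non-standard Borel subalgebra. Gould, Pulemotov, Rasmussen and Zhang
\cite{GPRZ26} gave the classification for $\mathfrak{u}(p,q|n)$ relative to the
standard Borel subalgebra.

The harder half of the classification is sufficiency, of which we know three
proofs. In \cite{GV19}, the modules are constructed in Fock spaces deformed by
non-integer powers of determinants. These spaces are indefinite, and the modules
must be shown to lie in a positive subspace. The proof in \cite{GPRZ26} relies on
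\cite{GZ90} and on super Howe duality \cite{CLZ04}; it reaches the non-integral
weights through a Casimir criterion, by estimates in some cases and by
interpolation in others. Schmidt \cite{Sch26} has given a uniform argument with
the Dirac inequality. It takes as input the unitarity of a highest-weight module
over the non-compact even subalgebra, a Dirac criterion for unitarity, and
restrictions on the even composition factors at atypical weights.

Our purpose is to prove the theorem of \cite{GPRZ26} using only the PBW theorem
and textbook facts about finite-dimensional $\gl_k$-modules. For the Borel
subalgebra of \cite{GV19}, a highest weight with blocks $x,y,w$ of lengths
$p,q,n$ can be written as
\begin{equation}\label{eq: split}
 (x;y\,|\,w)=(x+w_1;0\,|\,0)+(0;y+w_n\,|\,0)+(-w_1;-w_n\,|\,w).
\end{equation}
The point is that, for every weight in the classification, each of the three
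summands is itself a unitary highest weight. For the first two, the contravariant
form can be written down on the entire induced module, and its sign is visible.
The third comes from monomials in one oscillator module. A tensor product
finishes the proof. We never need to know which constituents occur in a general
simple module, and the same formula covers the continuous families and the
isolated points.

The individual techniques are known. The necessity argument by odd reflections
is that of \cite{GV19}, and explicit formulas for the change of Borel subalgebra
also appear in \cite{Sch26}. Tensor products are a classical source of unitary
highest-weight modules, see \cite{EHW83,PPST23}, and \cite{GV19} uses tensor
products of deformed Fock spaces to obtain several continuous parameters. To
compute the form, we write a root vector as a commutator with a Casimir operator.
This is the $K$-matrix method of Rowe \cite{Row84}, applied to $\gl_{m|n}$ by
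Le~Blanc and Rowe \cite{LR89}. The resulting formula is a super analogue of
Nakahama's formula for $SU(p,q)$ \cite{Nak16}, whose scalar case is contained in
\cite{FK90}. What we add is the reduction of the whole classification to this
formula by means of \eqref{eq: split}. Everything we need from these sources is
proved below.

Section \ref{sec: glmn} contains the preliminaries, and Section \ref{sec: class}
states the theorem and condenses its six conditions into two. The Borel
subalgebra is changed in Section \ref{sec: Borel}, and necessity follows in
Section \ref{sec: nec}. We derive the product formula in Section \ref{sec: form}
and deduce sufficiency in Section \ref{sec: suff}.
\medskip

\noindent\textbf{Convention.} The integers $p,q,n$ are positive, $m=p+q$, and
$\ZZ_+=\{0,1,2,\dots\}$. Modules are complex, brackets are supercommutators, and
we do not distinguish a module from its parity reversal. If $u$ is a sequence
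and $c$ a number, then $u+c$ is obtained by adding $c$ to each entry; a number
written in place of a sequence stands for a constant sequence. We put
$(c)_k=c(c+1)\cdots(c+k-1)$ and $(c)_0=1$. The \textit{Fock form} on a
polynomial superalgebra is the inner product for which the monomials
$\prod_iz_i^{k_i}$ are orthogonal, with squared norms $\prod_ik_i!$. For this
form, multiplication by $z_i$ is adjoint to the left derivative with respect
to~$z_i$.

\section{The general linear Lie superalgebra}
\label{sec: glmn}

\subsection{Weights and Borel subalgebras}

We divide the index set $\{1,\dots,m+n\}$ into
$$
 P=\{1,\dots,p\},\qquad Q=\{p+1,\dots,m\},\qquad N=\{m+1,\dots,m+n\},
$$
and set $[a]=1$ for $a\in N$ and $[a]=0$ otherwise. The Lie superalgebra
$\g=\gl_{m|n}$ has a basis of matrix units $E_{ab}$, of parity $[a]+[b]$, with
\begin{equation}\label{eq: bracket}
 [E_{ab},E_{cd}]=\delta_{bc}E_{ad}-(-1)^{([a]+[b])([c]+[d])}\delta_{da}E_{cb}.
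\end{equation}
A weight $\xi=\sum_a\xi_a\epsilon_a$ has coordinates $\xi_a=\xi(E_{aa})$. We write
$\xi=(x;y\,|\,w)$, where $x,y,w$ list the coordinates indexed by $P,Q,N$,
respectively, and we put $\delta_\mu=\epsilon_{m+\mu}$. The bilinear form on
weights is $(\epsilon_a,\epsilon_b)=(-1)^{[a]}\delta_{ab}$.

A sequence $u\in\RR^k$ is \textit{dominant} if $u_l-u_{l+1}\in\ZZ_+$ for all
$l<k$. Let $\Dpqn$ be the set of weights
$$
 \Lambda=(\lambda_1,\dots,\lambda_p;\lambda_{p+1},\dots,\lambda_m\,|\,
 \omega_1,\dots,\omega_n)
$$
whose three blocks are dominant. With $\rho$ the graded half-sum of the standard
positive roots, we have
\begin{equation}\label{eq: rho}
 (\Lambda+\rho,\epsilon_i-\delta_\mu)=\lambda_i+\omega_\mu+m+1-i-\mu,
 \qquad 1\leq i\leq m,\quad 1\leq\mu\leq n.
\end{equation}

Each total order $\prec$ on the indices determines a Borel subalgebra. A
\textit{$\prec$-highest vector} is a nonzero homogeneous weight vector killed by
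all $E_{ab}$ with $a\prec b$. For each weight $\xi$, there is a unique simple
module $L_\prec(\xi)$ with a $\prec$-highest vector of weight $\xi$. We denote it
by $L(\xi)$ for the \textit{standard order} $P,Q,N$, and by $L'(\xi)$ for the
\textit{adapted order} $P,N,Q$. In both orders, the indices increase within each
block.

\subsection{Unitary modules}

Put $s_a=-1$ for $a\in P$ and $s_a=1$ otherwise. The real form
$\mathfrak{u}(p,q|n)$ corresponds to the anti-linear star-operation
$$
 E_{ab}^\star=s_as_bE_{ba}.
$$
A Hermitian form on a $\g$-module is \textit{contravariant} if
$\langle Xv,v'\rangle=\langle v,X^\star v'\rangle$ for all $X,v,v'$. As in
\cite{GPRZ26}, a \textit{unitary} $\mathfrak{u}(p,q|n)$-module is a $\g$-module
with a positive-definite contravariant form. Its weight spaces are mutually
orthogonal, since $E_{aa}^\star=E_{aa}$. If $v$ is a unit vector of weight $\xi$
in such a module, then
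\begin{equation}\label{eq: ineq}
 s_as_b(\xi_a+\xi_b)=\|E_{ab}v\|^2+\|E_{ba}v\|^2\geq0
 \qquad\text{whenever }[a]\neq[b],
\end{equation}
because $E_{ab}E_{ba}+E_{ba}E_{ab}=E_{aa}+E_{bb}$.

\begin{lemma}\label{lem: basic}
Let $\prec$ be any total order on the indices.
\begin{enumerate}
\item If a module has a positive-semidefinite contravariant form and a
$\prec$-highest vector $v$ of weight $\xi$ with $\langle v,v\rangle>0$, then
$L_\prec(\xi)$ is unitary.
\item If $L_\prec(\xi)$ and $L_\prec(\eta)$ are unitary, then so is
$L_\prec(\xi+\eta)$.
\item Let $\sigma=(1;1\,|\,{-1})$. Then $L_\prec(c\sigma)$ is unitary for every
$c\in\RR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The quotient of ${\rm U}(\g)v$ by the radical of its form is a unitary module
generated by $v$. A proper submodule does not contain the weight $\xi$. It is
therefore orthogonal to $v$, hence to ${\rm U}(\g)v$, and so it is zero.

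(2) In each factor, the weight of a vector determines its parity, so the parity
operator $\Pi$ is self-adjoint. A homogeneous $X$ acts on the tensor product as
$X\otimes1+\Pi^{[X]}\otimes X$. The product of the two forms is thus
contravariant, and (1) applies to the product of the highest vectors.

(3) This is the one-dimensional module $X\mapsto c\operatorname{Str}X$.
\end{proof}

\subsection{Finite-dimensional modules}
\label{sec: findim}

For dominant $\nu\in\RR^k$, let $V(\nu)$ be the finite-dimensional simple
$\gl_k$-module of highest weight $\nu$, and let $e_1,\dots,e_k$ be the standard
basis of $\RR^k$. We use the following classical facts; see, for example,
\cite{GW09}. They extend from integer to real $\nu$ on twisting by a multiple of
the trace.
\begin{enumerate}
\item[(F1)] $V(\nu)$ has an inner product for which $E_{ij}$ is adjoint to
$E_{ji}$.
\item[(F2)] $\sum_{i,j}E_{ij}E_{ji}$ acts on $V(\nu)$ as the scalar
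$\sum_{t=1}^k\nu_t(\nu_t+k+1-2t)$.
\item[(F3)] $\CC^k\otimes V(\nu)$ is the direct sum of the modules $V(\nu+e_t)$
with $\nu+e_t$ dominant.
\end{enumerate}

\section{Main classification result}
\label{sec: class}

For $\Lambda\in\Dpqn$, consider the following clauses, in which $i$ ranges over
$\{1,\dots,p\}$ and $j$ over $\{p,\dots,m-1\}$:
\begin{enumerate}
\item[(a1)] $(\Lambda+\rho,\epsilon_m-\delta_n)>0$;
\item[(a2)] $(\Lambda+\rho,\epsilon_m-\delta_\mu)=(\Lambda,\delta_\mu-\delta_n)=0$
for some $\mu\in\{2,\dots,n\}$;
\item[(a3)] $(\Lambda+\rho,\epsilon_m-\delta_1)=(\Lambda,\delta_1-\delta_n)=0$;
\vspace{0.15cm}
\item[(b1)] $(\Lambda+\rho,\epsilon_1-\delta_1)<0$;
\item[(b2)] $(\Lambda+\rho,\epsilon_i-\delta_1)=(\Lambda,\epsilon_i-\epsilon_1)=0$
for some $i$;
\item[(b3)] $(\Lambda,\epsilon_{j+1}-\epsilon_m)=0$ and
$(\Lambda,\epsilon_1-\delta_1)<1-j$ for some $j$;
\item[(b4)] $(\Lambda,\epsilon_i-\epsilon_1)=(\Lambda,\epsilon_{j+1}-\epsilon_m)=0$
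and $(\Lambda,\epsilon_i-\delta_1)=i-j$ for some $i,j$.
\end{enumerate}
The six conditions of \cite{GPRZ26} are
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\textbf{(U1)} (a1) and (b1), & \textbf{(U3)} (a2) and (b1), &
\textbf{(U5)} (a3) and (b3),\\[.1cm]
\textbf{(U2)} (a1) and (b2), & \textbf{(U4)} (a2) and (b2), &
\textbf{(U6)} (a3) and (b4).
\end{tabular}
\end{center}

\begin{theorem}[{\cite[Theorem 4.2]{GPRZ26}}]\label{thm: main}
For $\Lambda\in\Dpqn$, the module $L(\Lambda)$ is unitary precisely when at least
one of \emph{\textbf{(U1)}--\textbf{(U6)}} holds.
\end{theorem}

\begin{remark}
We say ``at least one'' because \textbf{(U5)} and \textbf{(U6)} can hold together,
with different values of $j$. An example is $\Lambda=(-1;0,0\,|\,0)$ for
$(p,q,n)=(1,2,1)$.
\end{remark}

To shorten the list, let $\W_k$ be the set of dominant $u\in\RR^k$ such that
\begin{equation}\label{eq: W}
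 u_k>k-1\qquad\text{or}\qquad u_l=u_k=l-1\ \text{ for some }l\in\{1,\dots,k\}.
\end{equation}
For dominant $u$, we note that
\begin{equation}\label{eq: Wint}
 u_k\in\ZZ\ \text{ and }\ u_k\geq\#\{l\,|\,u_l>u_k\}
 \quad\Longrightarrow\quad u\in\W_k,
\end{equation}
as one may take $l=u_k+1$ in \eqref{eq: W} if $u_k\leq k-1$. To
$\Lambda\in\Dpqn$, we attach the number $r=\#\{j\in Q\,|\,\lambda_j+\omega_n>0\}$
and the dominant sequences
$$
 A=(\omega_1,\dots,\omega_n)+\lambda_m,\qquad
 B=(-\lambda_p,\dots,-\lambda_1)-\omega_1-r.
$$

\begin{lemma}\label{lem: AB}
At least one of \emph{\textbf{(U1)}--\textbf{(U6)}} holds if and only if
$A\in\W_n$ and $B\in\W_p$.
\end{lemma}
\begin{proof}
By \eqref{eq: rho}, $(\Lambda+\rho,\epsilon_m-\delta_\mu)=A_\mu-(\mu-1)$. Hence
$A\in\W_n$ if and only if one of (a1)--(a3) holds.

Under (a1) or (a2), we have $\lambda_m+\omega_n>0$. Then $r=q$ and
$(\Lambda+\rho,\epsilon_i-\delta_1)=(p-i)-B_{p+1-i}$, so (b1) and (b2) are the
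two alternatives in \eqref{eq: W} for $B$.

Under (a3), we have $\lambda_m+\omega_n=0$. Then $r<q$, and
$\lambda_{j+1}=\lambda_m$ means that $j\geq p+r$. Thus (b3) says that $B_p>p-1$,
and (b4) says that
$$
 B_{p+1-i}=B_p=(p-i)+(j-p-r)
$$
for some $i$ and some $j\geq p+r$. For $j=p+r$, this is the second alternative in
\eqref{eq: W}. For larger $j$, it still implies $B\in\W_p$, by \eqref{eq: Wint}.
\end{proof}

Adding a real multiple of $\sigma$ to $\Lambda$ changes neither $A$ nor $B$, and
by Lemma \ref{lem: basic} it does not affect unitarity. \textit{From now on, we
assume that $\omega_n=0$.}

\section{Change of Borel subalgebra}
\label{sec: Borel}

We pass from the standard order to the adapted order by odd reflections, whose
well-known effect on highest weights is as follows.

\begin{lemma}\label{lem: odd}
Let $a\prec b$ be adjacent indices of opposite parity, and let $\prec'$ be the
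order obtained by exchanging them. Then
$$
 L_\prec(\xi)\cong
 \begin{cases}
 L_{\prec'}(\xi-\epsilon_a+\epsilon_b), & \xi_a+\xi_b\neq0,\\
 L_{\prec'}(\xi), & \xi_a+\xi_b=0.
 \end{cases}
$$
\end{lemma}
\begin{proof}
Let $v$ be a $\prec$-highest vector of weight $\xi$, and put $v'=E_{ba}v$. The span
of the $E_{cd}$ with $c\prec d$ and $(c,d)\neq(a,b)$ is stable under
$\operatorname{ad}E_{ba}$, so it kills both $v$ and $v'$. Moreover, $E_{ba}v'=0$
and $E_{ab}v'=(\xi_a+\xi_b)v$. If $\xi_a+\xi_b\neq0$, then $v'$ is
$\prec'$-highest. Otherwise, $v'$ is killed by all $E_{cd}$ with $c\prec d$, so it
generates a proper submodule. Then $v'=0$, and $v$ is $\prec'$-highest.
\end{proof}

\begin{proposition}\label{prop: Borel}
Suppose $A\in\W_n$. Then $L(\Lambda)\cong L'(x;y\,|\,w)$, where
$x=(\lambda_1,\dots,\lambda_p)$, the sequence $w$ is dominant,
$w_1=\omega_1+r$, and $y+w_n\in\W_q$. In particular,
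\begin{equation}\label{eq: B}
 B=(-x_p,\dots,-x_1)-w_1.
\end{equation}
\end{proposition}
\begin{proof}
Move each of $j=m,m-1,\dots,p+1$ in turn past $m+1,\dots,m+n$. We claim that the
exchange of $j$ with $m+\mu$ alters the highest weight exactly when
$\lambda_j>\mu-1$. If this is true of all earlier exchanges, then the current
coordinates at $j$ and $m+\mu$ are
$$
 \lambda_j-\#\{1\leq\mu'<\mu\,|\,\lambda_j>\mu'-1\}
 \qquad\text{and}\qquad
 \omega_\mu+\#\{j<k\leq m\,|\,\lambda_k>\mu-1\}.
$$
If $\lambda_j>\mu-1$, the first is positive and the second is non-negative.
Otherwise, $\lambda_m\leq\lambda_j\leq\mu-1\leq n-1$, so $A\in\W_n$ gives
$\lambda_m=l-1$ and $\omega_l=0$ for some $l\leq\mu$. Then
$\lambda_j\in\{0,\dots,\mu-1\}$ and $\omega_\mu=0$, and both coordinates vanish.
The claim follows from Lemma \ref{lem: odd}. Indexing $y$ by $Q$, we arrive at
$$
 y_j=\lambda_j-\#\{1\leq\mu\leq n\,|\,\lambda_j>\mu-1\},\qquad
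 w_\mu=\omega_\mu+\#\{j\in Q\,|\,\lambda_j>\mu-1\}.
$$
Hence $w$ is dominant and $w_1=\omega_1+r$.

If $\lambda_m>n-1$, then $y_j=\lambda_j-n$ and $w_n=q$, so $y+w_n$ is dominant
with last entry greater than $q-1$. Otherwise, $\lambda_j\in\ZZ_+$ for $j\in Q$,
so $y_j=\max\{\lambda_j-n,0\}$ and $y_m=0$. In this case,
$w_n=\#\{j\in Q\,|\,\lambda_j\geq n\}\geq\#\{j\in Q\,|\,y_j>0\}$, and
\eqref{eq: Wint} shows that $y+w_n\in\W_q$.
\end{proof}

\section{Necessity}
\label{sec: nec}

Both conditions in Lemma \ref{lem: AB} come from moving one index across a block
and applying \eqref{eq: ineq}.

\begin{proposition}\label{prop: nec}
If $L(\Lambda)$ is unitary, then $A\in\W_n$ and $B\in\W_p$.
\end{proposition}
\begin{proof}
Let $l$ be the least index with $A_l=l-1$, or $l=n$ if there is none. Starting
from the standard order, move $m$ to the right past the first $l-1$ elements of
$N$. By induction, the sum of coordinates in Lemma \ref{lem: odd} at the $t$-th
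exchange is $A_t-(t-1)\neq0$, so each exchange lowers the coordinate at $m$ by
one. For the resulting weight and the indices $m,m+n$, the inequality
\eqref{eq: ineq} reads $A_n\geq l-1$. If $A_l=l-1$, dominance forces $A_l=A_n$.
If not, then $l=n$ and $A_n>n-1$. Thus $A\in\W_n$.

Proposition \ref{prop: Borel} now applies. Let $l$ be the least index with
$B_l=l-1$, or $l=p$ if there is none. Starting from the adapted order, move $m+1$
to the left past the last $l-1$ elements of $P$. By \eqref{eq: B}, the sum at the
$t$-th exchange is $(t-1)-B_t\neq0$, so each exchange raises the coordinate at
$m+1$ by one. For the indices $1,m+1$, the inequality \eqref{eq: ineq} then reads
$B_p\geq l-1$, and $B\in\W_p$ follows as before.
\end{proof}

\section{An explicit contravariant form}
\label{sec: form}

In this section, we treat the weights $(0;u\,|\,0)$ with $u\in\RR^q$ dominant. The
indices $j,k,l$ run over $Q$, the indices $a,b$ run over $P\cup N$, and $\gl_q$ is
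the span of the $E_{jk}$.

Let $E_{ab}$ and $E_{aj}$ act by zero on the $\gl_q$-module $V(u)$, and induce to
$\g$. The remaining basis elements $E_{ja}$ supercommute, so the PBW theorem
identifies the induced module with
$$
 M=\CC[z_{ja}]\otimes V(u),
$$
where $E_{ja}$ acts as multiplication by a variable $z_{ja}$ of parity $[a]$. We
write $\partial_{ja}$ for the corresponding left derivative. A homogeneous
operator on $M$ is determined by its restriction to $V(u)$ and its brackets with
the variables. Hence \eqref{eq: bracket} gives
\begin{equation}\label{eq: Levi}
 E_{jk}=\sum_az_{ja}\partial_{ka}+1\otimes E_{jk}|_{V(u)},\qquad
 E_{ab}=-(-1)^{[a]+[a][b]}\sum_lz_{lb}\partial_{la}.
\end{equation}

Let $\langle-,-\rangle_0$ be the product of the Fock form and the inner product in
(F1), and let $\dagger$ denote adjoints for $\langle-,-\rangle_0$. Then
$z_{ja}^\dagger=\partial_{ja}$, and $E_{jk}^\dagger=E_{kj}$ by \eqref{eq: Levi}.
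As $\gl_q$ preserves the polynomial degree, $M$ is the orthogonal sum of its
$\gl_q$-isotypic components $M_\nu$, where $M_\nu$ is a sum of copies of $V(\nu)$.
By (F2), the operator
$$
 \Omega=\frac12\sum_{k,l}E_{kl}E_{lk}-\frac q2\sum_kE_{kk}
$$
acts on $M_\nu$ as the scalar $\Omega(\nu)=\frac12\sum_{t=1}^q\nu_t(\nu_t+1-2t)$.

\begin{lemma}\label{lem: Omega}
On $M$, we have $(E_{ja}^\star)^\dagger=[\Omega,z_{ja}]$.
\end{lemma}
\begin{proof}
Since $E_{ja}^\star=-(-1)^{[a]}E_{aj}$, equations \eqref{eq: bracket} and
\eqref{eq: Levi} yield
$$
 [E_{ja}^\star,z_{kb}]
 =\delta_{ab}E_{kj}-(-1)^{[a]}\delta_{jk}E_{ab}
 =\delta_{ab}E_{kj}+(-1)^{[a][b]}\delta_{jk}\sum_lz_{lb}\partial_{la}.
$$
The operator $\sum_lE_{lj}\partial_{la}$ has the same bracket with $z_{kb}$,
because $[E_{lj},z_{kb}]=\delta_{jk}z_{lb}$. Both operators vanish on $V(u)$, so
$E_{ja}^\star=\sum_lE_{lj}\partial_{la}$. On the other hand,
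$$
 [\Omega,z_{ja}]
 =\frac12\sum_l\big(z_{la}E_{jl}+E_{jl}z_{la}\big)-\frac q2z_{ja}
 =\sum_lz_{la}E_{jl},
$$
and this is the adjoint of $\sum_lE_{lj}\partial_{la}$.
\end{proof}

For fixed $a$, the variables $z_{ja}$ span a copy of the natural module $\CC^q$. By
(F3),
\begin{equation}\label{eq: Pieri}
 z_{ja}M_\nu\subseteq\bigoplus_{t=1}^qM_{\nu+e_t},
\end{equation}
where components with a non-dominant label are zero. In particular, $M_\nu\neq0$
only if $\nu-u\in\ZZ_+^q$. We may therefore define an operator $K$ on $M$ by
letting it act on $M_\nu$ as the real number
\begin{equation}\label{eq: K}
 K(\nu)=\prod_{t=1}^q(u_t-t+1)_{\nu_t-u_t}.
\end{equation}

\begin{proposition}\label{prop: form}
The Hermitian form $\langle f,g\rangle=\langle Kf,g\rangle_0$ on $M$ is
contravariant. If $u\in\W_q$, then it is positive-semidefinite, and
$L'(0;u\,|\,0)$ is unitary.
\end{proposition}
\begin{proof}
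From the definitions,
$$
 K(\nu+e_t)=(\nu_t-t+1)K(\nu)=\big(\Omega(\nu+e_t)-\Omega(\nu)\big)K(\nu).
$$
In view of \eqref{eq: Pieri}, this means that $Kz_{ja}=[\Omega,z_{ja}]K$. By
Lemma \ref{lem: Omega},
$$
 \langle E_{ja}f,g\rangle
 =\langle[\Omega,z_{ja}]Kf,g\rangle_0
 =\langle Kf,E_{ja}^\star g\rangle_0
 =\langle f,E_{ja}^\star g\rangle.
$$
Contravariance thus holds for $E_{ja}$ and, by Hermitian symmetry, for $E_{aj}$.
It holds for $E_{jk}$, which commutes with $K$. It is preserved by brackets, and
these elements generate $\g$.

Now let $u\in\W_q$ and $M_\nu\neq0$. If $u_q>q-1$, all factors in \eqref{eq: K}
are positive. Otherwise, $u_h=\dots=u_q=h-1$ for some $h$, and the factors with
$t<h$ are positive. If $\nu_h>u_h$, the factor with $t=h$ is zero. If
$\nu_h=u_h$, then $u_t\leq\nu_t\leq\nu_h=u_t$ for all $t\geq h$, so the remaining
factors equal $1$. In every case, $K(\nu)\geq0$.

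Finally, a highest vector of $V(u)$ has weight $(0;u\,|\,0)$ and is highest in $M$
for the adapted order. Its norm is positive since $K(u)=1$, so
Lemma \ref{lem: basic}(1) applies.
\end{proof}

\section{Sufficiency}
\label{sec: suff}

Proposition \ref{prop: form} takes care of the second summand in
\eqref{eq: split}. The first is its mirror image.

\begin{lemma}\label{lem: mirror}
If $u\in\W_p$, then $L'(-u_p,\dots,-u_1;0\,|\,0)$ is unitary.
\end{lemma}
\begin{proof}
Let $a\mapsto\tilde a$ reverse each of the intervals $\{1,\dots,m\}$ and $N$, and
define a linear map by
$$
 \theta(E_{ab})=
 \begin{cases}
 -E_{\tilde b\tilde a}, & [a]=[b],\\
 \sqrt{-1}\,E_{\tilde b\tilde a}, & [a]\neq[b].
 \end{cases}
$$
It is an automorphism of $\g$, since ordinary transposition satisfies
$[X,Y]^{\mathsf T}=-(-1)^{[X][Y]}[X^{\mathsf T},Y^{\mathsf T}]$. Equip the target
with the star-operation and the adapted order of $\mathfrak{u}(q,p|n)$. There the
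index $\tilde a$ has sign $-(-1)^{[a]}s_a$, which gives
$\theta(X^\star)=\theta(X)^\star$. Also, $a$ precedes $b$ in the source exactly
when $\tilde b$ precedes $\tilde a$ in the target. The
$\mathfrak{u}(q,p|n)$-module $L'(0;u\,|\,0)$ is unitary by
Proposition \ref{prop: form}, and its pullback along $\theta$ is the required
module.
\end{proof}

The third summand is built from the weights
$\varphi_\mu=\delta_1+\dots+\delta_\mu-\epsilon_1-\dots-\epsilon_p$.

\begin{lemma}\label{lem: osc}
For $1\leq\mu\leq n$, the module $L'(\varphi_\mu)$ is unitary.
\end{lemma}
\begin{proof}
Take one variable $\zeta_a$ of parity $[a]$ for each index $a$, and equip
$\CC[\zeta_1,\dots,\zeta_{m+n}]$ with the Fock form. Put
$(\psi_a,\bar\psi_a)=(-\partial_a,\zeta_a)$ for $a\in P$, and
$(\psi_a,\bar\psi_a)=(\zeta_a,\partial_a)$ otherwise. Then
$$
 [\bar\psi_a,\psi_b]=\delta_{ab},\qquad
 [\psi_a,\psi_b]=[\bar\psi_a,\bar\psi_b]=0,\qquad
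 \psi_a^\dagger=s_a\bar\psi_a,
$$
so $E_{ab}\mapsto\psi_a\bar\psi_b$ defines a unitary module. The monomial
$\zeta_{m+1}\cdots\zeta_{m+\mu}$ has weight $\varphi_\mu$. In the adapted order,
it is killed by $\psi_a$ for $a\preceq m+\mu$ and by $\bar\psi_b$ for
$b\succ m+\mu$. If $a\prec b$, at least one of these applies, and the two
operators supercommute. The monomial is therefore highest, and
Lemma \ref{lem: basic}(1) applies.
\end{proof}

\begin{proposition}\label{prop: suff}
If $A\in\W_n$ and $B\in\W_p$, then $L(\Lambda)$ is unitary.
\end{proposition}
\begin{proof}
Write $L(\Lambda)\cong L'(x;y\,|\,w)$ as in Proposition \ref{prop: Borel}.
Expanding the last term of \eqref{eq: split}, we obtain
$$
 (x;y\,|\,w)=(x+w_1;0\,|\,0)+(0;y+w_n\,|\,0)
 +\sum_{\mu=1}^{n-1}(w_\mu-w_{\mu+1})\varphi_\mu-w_n\sigma.
$$
By \eqref{eq: B}, $x+w_1=(-B_p,\dots,-B_1)$, so $L'(x+w_1;0\,|\,0)$ is unitary by
Lemma \ref{lem: mirror}. Since $y+w_n\in\W_q$, the module $L'(0;y+w_n\,|\,0)$ is
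unitary by Proposition \ref{prop: form}. The modules $L'(\varphi_\mu)$ and
$L'(-w_n\sigma)$ are unitary by Lemmas \ref{lem: osc} and \ref{lem: basic}(3), and
the coefficients $w_\mu-w_{\mu+1}$ lie in $\ZZ_+$. By Lemma \ref{lem: basic}(2),
$L'(x;y\,|\,w)$ is unitary.
\end{proof}

Together with Lemma \ref{lem: AB}, Propositions \ref{prop: nec} and
\ref{prop: suff} prove Theorem \ref{thm: main}.

\end{document}
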